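# The exact order of the relaxation time of the stretch move, based on generalized drift and contraction conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a density on $\mathbb R^d$, and consider the affine invariant ensemble sampler of Goodman and Weare with $N$ walkers and stretch parameter $a\in(1,2]$. This article determines how its relaxation time depends on $d$, $N$ and $a$. Assume that, in some affine coordinates unknown to the algorithm, $\pi$ satisfies a Poincaré inequality and has a dissipative potential with bounded Hessian. Log-concavity is not required. For $N\ge 4d/3+2$, the relaxation time of the random scan, counted in updates per walker, has exact order $(a-1)^{-2}\vee (a-1)d^{3/2}$. This is $d^{3/2}$ for the default $a=2$, and $d$ for the best $a$. The same order holds for the parallel sampler with random splitting when $N\ge 8d/3+2$. The proof combines, state by state, a drift condition and a contraction condition with non-constant parameters.

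## 1 Introduction

The efficiency of a Metropolis algorithm depends heavily on whether its proposal matches the shape of the target. The stretch move of Goodman and Weare (2010) avoids this choice. It runs an ensemble of walkers and moves each one along the line joining it to another walker, called the pivot. The algorithm is affine invariant and needs no derivatives. Through the package `emcee` (Foreman-Mackey et al., 2013), it has become a standard tool in the physical sciences.

Its performance in high dimension is disputed. Huijser, Goodman and Brewer (2015) found very slow convergence on Gaussian targets, and Carpenter (2017) argued that ensemble methods must fail as $d$ grows. On the other side, Chen (2025) computed the limiting expected squared jump for Gaussian targets when $a-1\asymp d^{-1/2}$. He predicted autocorrelation times of order $d$ and observed them numerically. However, a one-step jump calculation bounds the spectral gap only from above. To our knowledge, the literature contains no matching lower bound, even for a Gaussian target.

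The closest rigorous results concern other algorithms. Andrieu et al. (2024) showed that random walk Metropolis has a gap of order $1/d$ on well-conditioned log-concave targets. Lörler and Oberdörster (2026) obtained gaps for hit-and-run and the Gibbs sampler beyond log-concavity. Tan and Chen (2026) proved geometric ergodicity and the existence of a gap for ensemble Langevin dynamics, which uses gradients.

We prove matching upper and lower bounds for the stretch move. They show that the predicted order $d$ is correct under the best tuning, and that the default tuning costs a further factor of order $\sqrt d$. The main obstacle is that a walker mixes at a rate set by its pivots, and this rate vanishes when the pivots approach a hyperplane or wander into the tails.

Our way around this obstacle is a drift inequality for the pivots, which we combine with a contraction inequality in the manner of Qin and Hobert (2019). They let the contraction factor $\Gamma$ and the drift factor $\Lambda$ depend on the state, and obtain convergence from the pointwise condition $\sup\Gamma^r\Lambda^{1-r}<1$. We carry this principle from couplings over to Dirichlet forms. Here $\Gamma$ describes one walker given its pivots, and $\Lambda$ describes the pivots moving among themselves. Neither factor is bounded away from one from below, but a weighted geometric mean of the two is.

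Three other ideas are borrowed. The integrated form of a drift condition is that of Bakry et al. (2008). The use of duality and Bochner's formula is the classical $L^2$ method, as in Barthe and Klartag (2020). The soft minimum eigenvalue in Lemma 3.6 is a variant of the barrier of Batson, Spielman and Srivastava (2012).

Section 2 defines the samplers and states the results. Section 3 gives the proofs, and Section 4 gives examples. The parallel sampler is treated in the Appendix.

## 2 Generalized Drift and Contraction for the Stretch Move

For a Markov kernel $K$ that is reversible with respect to a probability measure $\mu$, let
$$
\mathcal E_K(f)=\frac12\iint [f(x)-f(x')]^2K(x,\mathrm dx')\mu(\mathrm dx),\qquad \operatorname{Gap}(K)=\inf_f\frac{\mathcal E_K(f)}{\operatorname{Var}_\mu f}.
$$
The relaxation time is $1/\operatorname{Gap}(K)$. We write $\|K\|_0$ for the norm of $K$ on the mean-zero functions in $L^2(\mu)$.

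Let $\pi\propto e^{-U}$ with $U\in C^\infty(\mathbb R^d)$, and let $a=1+\delta$ with $\delta\in(0,1]$. The stretch kernel $K_y$ with pivot $y$ updates $x$ as follows.

1. Draw $\zeta$ from the density $\sqrt a\,(2\delta)^{-1}\zeta^{-1/2}$ on $[1/a,a]$, and set $x'=y+\zeta(x-y)$.
2. Move to $x'$ with probability $1\wedge[\zeta^{d-1}\pi(x')/\pi(x)]$. Otherwise, stay at $x$.

This kernel is $\pi$-reversible. On ensembles $(x_1,\dots,x_N)$, let $P_{kj}$ update $x_k$ using $K_{x_j}$. The *random scan* $P_N$ is the average of $P_{kj}$ over the ordered pairs $k\ne j$.

For even $N$, one step of the *parallel sampler* $\bar P_N$ draws a uniformly random set $A$ of $N/2$ walkers. It updates the walkers in $A$ independently, each with a uniform pivot from $A^c$, and then does the same with $A$ and $A^c$ exchanged. This is the parallel algorithm of Foreman-Mackey et al. (2013), with the split redrawn at each step. Both $P_N$ and $\bar P_N$ are $\pi^{\otimes N}$-reversible.

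We assume that, after some invertible affine change of variables, the following conditions hold with a constant $\kappa\ge1$.

- **(A1)** $-\kappa I\preceq\nabla^2U(x)\preceq\kappa I$ for all $x$.
- **(A2)** $\operatorname{Var}_\pi g\le\int|\nabla g|^2\,\mathrm d\pi$ for all locally Lipschitz $g\in L^2(\pi)$.
- **(A3)** $\langle\nabla U(x)-\nabla U(y),x-y\rangle\ge|x-y|^2/\kappa-\kappa d$ for all $x,y$.

By affine invariance, we may work in these coordinates. By (A3), $U$ has a minimizer, which we place at the origin. Put
$$
\gamma=\delta^2\wedge\frac1{\delta d^{3/2}}.
$$

**Theorem 2.1.** *Suppose that (A1)–(A3) hold. There are constants $c,C\in(0,\infty)$, depending only on $\kappa$, with the following properties.*

*(i) If $N\ge 4d/3+2$, then $c\gamma/N\le\operatorname{Gap}(P_N)\le C\gamma/N$.*

*(ii) If $N$ is even and $N\ge 8d/3+2$, then $c\gamma\le1-\|\bar P_N\|_0\le C\gamma$.*

**Remark 2.2.** For $a=2$ we have $\gamma=d^{-3/2}$. The largest value of $\gamma$ is $1/d$, attained at $a=1+d^{-1/2}$. By the spectral theorem, every square integrable function has integrated autocorrelation time at most $2/(c\gamma)$ under $\bar P_N$. The test function in the proof of the upper bound is a coordinate of the ensemble mean. By Jensen's inequality, its autocorrelation time is at least $2/(C\gamma)-1$.

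**Remark 2.3.** We have not optimized the dependence on $\kappa$. The theorem does not address a deterministic order of updates or a split that is never redrawn.

The lower bounds come from a general result. Let $R$ be a $\nu$-reversible kernel on a space $\mathsf Z$. Let $(K_z)_{z\in\mathsf Z}$ be a measurable family of $\mu$-reversible kernels on a space $\mathsf X$. Consider measurable functions $\Lambda:\mathsf Z\to(0,\infty)$ and $\Gamma:\mathsf Z\to(0,1]$ with bounded logarithms. From now on, test functions $f,\varphi,u$ are bounded and measurable unless stated otherwise.

- **(B1)** $\int\log(1/\Lambda)\,\varphi^2\,\mathrm d\nu\le\mathcal E_R(\varphi)$ for all $\varphi$.
- **(B2)** $\log(1/\Gamma(z))\operatorname{Var}_\mu u\le\mathcal E_{K_z}(u)$ for all $z$ and $u$.
- **(B3)** For some $r\in(0,1)$, $\rho_r:=\sup_z\Gamma(z)^r\Lambda(z)^{1-r}<1$.

Condition (B1) is the integrated form of the generalized drift inequality $RV-V\le(\log\Lambda)V$. Condition (B2) says that $e^{K_z-I}$ contracts mean-zero functions by the factor $\Gamma(z)$. Condition (B3) is that of Qin and Hobert.

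**Theorem 2.4.** *Under (B1)–(B3), for every $f$ on $\mathsf Z\times\mathsf X$,*
$$
\log\frac1{\rho_r}\int\operatorname{Var}_\mu f(z,\cdot)\,\nu(\mathrm dz)\le r\int\mathcal E_{K_z}(f(z,\cdot))\,\nu(\mathrm dz)+(1-r)\int\mathcal E_R(f(\cdot,x))\,\mu(\mathrm dx).
$$

In the *setting with $m$ pivots*, we take $z=(z_1,\dots,z_m)$, $\nu=\pi^{\otimes m}$, $R=P_m$, $\mu=\pi$ and $K_z=m^{-1}\sum_jK_{z_j}$. Most of the work is done with
$$
m=n:=\lceil4d/3\rceil+1,
$$
which satisfies $d+2\le n\le3d$. Let $\bar z$ be the mean of the pivots, and define
$$
\Sigma(z)=\frac1n\sum_j(z_j-\bar z)(z_j-\bar z)^\top,\qquad\lambda(z)=1\wedge\lambda_{\min}(\Sigma(z)),\qquad\tau_L(z)=\lambda(z)\,1\{\max_j|z_j|\le L\sqrt d\}.
$$

**Proposition 2.5.** *Assume (A1)–(A3). For each $L\ge1$, there is $c=c(\kappa,L)>0$ such that (B2) holds in the setting with $n$ pivots, with $\Gamma=\exp(-c\gamma\tau_L^2)$.*

**Proposition 2.6.** *Assume (A1)–(A3). There are $c>0$ and $\beta,L\ge1$, depending only on $\kappa$, such that (B1) holds in the setting with $n$ pivots, with $\Lambda=\exp[-c\gamma(1-\beta\tau_L)]$.*

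Thus $\Gamma$ tends to one as $\tau_L\to0$, while $\Lambda$ exceeds one when $\tau_L>1/\beta$. The two defects occur at different states.

**Corollary 2.7.** *Assume (A1)–(A3). For every $m\ge n$, conditions (B1)–(B3) hold in the setting with $m$ pivots, with $\log(1/\Gamma)\le1$ and $\log(1/\rho_r)\ge c\gamma$. The constant $c>0$ depends only on $\kappa$.*

## 3 Proofs

*Proof of Theorem 2.4.* Let $\varphi(z)=[\operatorname{Var}_\mu f(z,\cdot)]^{1/2}$. Then $|\varphi(z)-\varphi(z')|\le\|f(z,\cdot)-f(z',\cdot)\|_{L^2(\mu)}$, so (B1) gives
$$
\int\log(1/\Lambda)\varphi^2\,\mathrm d\nu\le\int\mathcal E_R(f(\cdot,x))\,\mu(\mathrm dx).
$$
Condition (B2) gives $\int\log(1/\Gamma)\varphi^2\,\mathrm d\nu\le\int\mathcal E_{K_z}(f(z,\cdot))\,\nu(\mathrm dz)$. Add these inequalities with weights $1-r$ and $r$, and use (B3). ∎

For the rest of the section, (A1)–(A3) are in force. The constants $c,C$ depend only on $\kappa$ and on any parameters shown as subscripts. We write $\|\cdot\|$ for the $L^2(\pi)$ norm, and $H^1(\pi)$ for the completion of $C_c^\infty$ under $\|g\|+\|\nabla g\|$. For a positive definite matrix $S$, let $|v|_S^2=\langle v,Sv\rangle$ and $\|\nabla g\|_S^2=\int|\nabla g|_S^2\,\mathrm d\pi$. Set
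$$
p(x,y)=\langle\nabla U(x),x-y\rangle,\qquad D_y=\langle x-y,\nabla\rangle,\qquad\operatorname{div}_\pi v=\operatorname{div}v-\langle\nabla U,v\rangle.
$$

### 3.1 Comparison with a diffusion

Fix a pivot $y$ and write $x=y+e^s\theta$ with $|\theta|=1$. Then $\pi(\mathrm dx)=q(s)\,\mathrm ds\,\mathrm d\theta$, where $q(s)=e^{sd}\pi(y+e^s\theta)$. We suppress $\theta$ from the notation, and a prime denotes $\partial_s=D_y$. We have
$$
(\log q)'=d-p(x,y),\qquad(\log q)''=-p(x,y)-\langle\nabla^2U(x)(x-y),x-y\rangle.\tag{1}
$$
With $h=d^{-1/2}$, define a form that does not depend on $a$:
$$
\mathcal D_y(f)=\frac1h\int_0^h\iint[f(s+t)-f(s)]^2\min_{[s,s+t]}q\;\mathrm ds\,\mathrm d\theta\,\mathrm dt.
$$

**Lemma 3.1.** $d\,\mathcal D_y(f)\le54\,\gamma^{-1}\mathcal E_{K_y}(f)$.

*Proof.* For $0<t\le\log a$, the stationary flow of $K_y$ from $s$ to $s+t$ has density
$$
\frac{\sqrt a}{2\delta}\min\{e^{t/2}q(s),e^{-t/2}q(s+t)\}.
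$$
Let $\Psi(t)=\iint[f(s+t)-f(s)]^2\,[q(s)\wedge q(s+t)]\,\mathrm ds\,\mathrm d\theta$. Since $\log a\ge\delta/2$,
$$
\mathcal E_{K_y}(f)\ge\frac1{2\delta}\int_0^{\delta/2}\Psi(t)\,\mathrm dt.
$$
Cut $[s,s+t]$ into $l=\lceil2h/\delta\rceil$ equal parts. The Cauchy–Schwarz inequality gives
$$
\mathcal D_y(f)\le\frac{l^2}h\int_0^h\Psi(t/l)\,\mathrm dt\le\frac{2\delta l^3}h\,\mathcal E_{K_y}(f).
$$
If $\delta\ge h$, then $l\le2$ and $\gamma=h/(\delta d)$. If $\delta<h$, then $l\le3h/\delta$ and $\gamma=\delta^2$. The claim follows in both cases. ∎

**Lemma 3.2.** *Let $M\ge1$. Let $b$ be a Lipschitz function with compact support, on which $|x-y|^2\le Md$ and $|p(x,y)|\le Md$. Then*
$$
\Big(\int f\,\operatorname{div}_\pi[b(x)(x-y)]\,\mathrm d\pi\Big)^2\le C_M\,\mathcal D_y(f)\int[d\,b^2+(D_yb)^2]\,\mathrm d\pi.
$$

*Proof.* On each ray, the divergence equals $(qb)'/q$. By (1) and (A1), there is $M'\ge4$, depending on $\kappa$ and $M$, such that $|(\log q)''|\le M'd$ within distance one, in the variable $s$, of the support of $b$ on that ray.

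Put $h_1=(M'd)^{-1/2}\le h/2$. Let $(\psi_i)_{i\in\mathbb Z}$ be the partition of unity by tent functions supported on $I_i=[(i-1)h_1/2,(i+1)h_1/2]$. Put $b_i=\psi_ib$, and consider only the indices with $b_i\not\equiv0$.

Let $s_i$ maximize $q$ on $I_i$. Of the two intervals of length $h_1$ with endpoint $s_i$, let $J_i$ be one on which $(\log q)'(s_i)(t-s_i)\ge0$. Then $q\ge e^{-1/2}q(s_i)$ on $J_i$.

Take $s\in I_i$ and $t\in J_i$, so that $|s-t|\le2h_1\le h$. Between $s$ and $t$, the function $\log q$ lies at most $1/2$ below its chord. Hence $q\ge q(s)/e$ there. If $m_i$ is the Lebesgue average of $f$ on $J_i$, it follows that
$$
\int_{I_i}(f-m_i)^2q\,\mathrm ds\le\frac e{h_1}\int_{I_i}\int_{J_i}[f(s)-f(t)]^2\min_{[s\wedge t,s\vee t]}q\;\mathrm dt\,\mathrm ds.
$$
Summed over $i$ and integrated over $\theta$, the right side is at most $C_M\mathcal D_y(f)$.

Now $\int f\,(qb_i)'\,\mathrm ds=\int_{I_i}(f-m_i)(qb_i)'\,\mathrm ds$. Moreover, integration by parts gives
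$$
\int\frac{[(qb_i)']^2}q\,\mathrm ds=\int[(b_i')^2-(\log q)''b_i^2]\,q\,\mathrm ds\le C_M\int_{I_i}[(b')^2+d\,b^2]\,q\,\mathrm ds.
$$
Apply the Cauchy–Schwarz inequality in $(i,s,\theta)$. ∎

The next lemma compares stretch moves with a Langevin diffusion that is preconditioned by the covariance of the pivots. It supplies both the contraction and the drift.

**Lemma 3.3.** *Let $y_1,\dots,y_m$ have mean $\bar y$ and covariance $\Sigma=m^{-1}\sum_j(y_j-\bar y)(y_j-\bar y)^\top$. Suppose that $0\prec S\preceq\Sigma$ and $S\preceq I$. Let $\chi:\mathbb R^d\to[0,1]$ be Lipschitz with compact support, and suppose that $|\nabla\chi|_S\le\varepsilon\le1$. Assume that, for some $M\ge1$ and $B\ge d$,*
$$
|x-y_j|^2\le Md,\qquad|p(x,y_j)|\le Md,\qquad|S^{-1/2}(x-y_j)|^2\le B
$$
*for all $j$ and all $x\in\operatorname{supp}\chi$. Then, for each $f$, there is $g\in H^1(\pi)$ with $\|g\|\le\|f\|$ and*
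$$
\|\chi f-g\|^2+\|\nabla g\|_S^2\le\frac{C_MB}m\sum_j\mathcal D_{y_j}(f)+2\varepsilon^2\|f\|^2.
$$

*Proof.* Let $\mathcal Lg=\operatorname{div}_\pi(S\nabla g)$ and $Q(g)=\|\mathcal Lg\|^2+\|\nabla g\|_S^2$. First take $g\in C_c^\infty$, and put $H=S^{1/2}\nabla^2g\,S^{1/2}$. Bochner's formula states that
$$
\|\mathcal Lg\|^2=\int\big(\|H\|_{\rm HS}^2+\langle\nabla^2U\,S\nabla g,S\nabla g\rangle\big)\,\mathrm d\pi.
$$
By (A1) and $S\preceq I$, it follows that $\int\|H\|_{\rm HS}^2\,\mathrm d\pi\le\kappa Q(g)$.

Define $e_j=S^{1/2}\Sigma^{-1}(y_j-\bar y)$ and $b_j=-\chi\langle e_j,S^{1/2}\nabla g\rangle$. Then $\sum_je_j=0$, $m^{-1}\sum_je_je_j^\top\preceq I$, and
$$
\chi S\nabla g=\frac1m\sum_jb_j(x)(x-y_j).
$$
Furthermore, $|D_{y_j}\chi|\le\sqrt B$ almost everywhere, and
$$
D_{y_j}b_j=-(D_{y_j}\chi)\langle e_j,S^{1/2}\nabla g\rangle-\chi\langle He_j,S^{-1/2}(x-y_j)\rangle.
$$
Therefore,
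$$
\frac1m\sum_j[d\,b_j^2+(D_{y_j}b_j)^2]\le3B\big(|\nabla g|_S^2+\|H\|_{\rm HS}^2\big).
$$
Since $\chi\mathcal Lg=\operatorname{div}_\pi(\chi S\nabla g)-\langle\nabla\chi,S\nabla g\rangle$, Lemma 3.2 and the Cauchy–Schwarz inequality yield
$$
\Big|\int\chi f\,\mathcal Lg\,\mathrm d\pi\Big|\le\Big[\Big(\frac{C_MB}m\sum_j\mathcal D_{y_j}(f)\Big)^{1/2}+\varepsilon\|f\|\Big]Q(g)^{1/2}.\tag{2}
$$

The operator $\mathcal L$ on $C_c^\infty$ is essentially self-adjoint in $L^2(\pi)$ (Bakry, Gentil and Ledoux, 2014, Section 3.2). Thus (2) extends to the domain of its closure, which is contained in $H^1(\pi)$. Take $g=(I-\mathcal L)^{-1}(\chi f)$. Then $\|g\|\le\|f\|$, $\chi f-g=-\mathcal Lg$, and $-\int\chi f\,\mathcal Lg\,\mathrm d\pi=Q(g)$. The result follows from (2). ∎

### 3.2 Distant walkers and flat ensembles

Define the metric
$$
\Delta(x,y)=|x-y|/\sqrt d+|U(x)-U(y)|/d,
$$
and, for $T\ge4$, the set
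$$
O_y(T)=\{x:\ p(x,y)\ge Td\ \text{ and }\ p(x,y)\ge|x-y|^2/(4\kappa)\}.
$$

**Lemma 3.4.** *Let $T\ge4$.*

*(i) $\int_{O_y(T)}f^2\,\mathrm d\pi\le C\,\mathcal D_y(f)+2\exp[-T\sqrt d/(128\kappa^2)]\,\|f\|^2$.*

*(ii) There is $L_0=L_0(\kappa,T)\ge1$ such that $\Delta(x,y)>L_0/2$ implies $x\in O_y(T)$ or $y\in O_x(T)$.*

*(iii) Let $L\ge1$. If $M$ is large enough in terms of $\kappa,T,L$, then $|y|\le L\sqrt d$ and $|x|>M\sqrt d$ imply $x\in O_y(T)$.*

*Proof.* (i) Let $x=y+e^s\theta\in O_y(T)$, $x_t=y+e^{-t}(x-y)$ and $t_0=h/(16\kappa^2)$. For $0\le t\le t_0$,
$$
p(x_t,y)\ge e^{-t}\big[p(x,y)-\kappa t|x-y|^2\big]\ge p(x,y)/2.
$$
By (1), $(\log q)'\le-Td/4$ on $[s-t_0,s]$. So, for $t\in[t_0/2,t_0]$,
$$
f(s)^2q(s)\le2[f(s)-f(s-t)]^2\min_{[s-t,s]}q+2e^{-Tdt_0/8}f(s-t)^2q(s-t).
$$
Average over $t$ and integrate over $O_y(T)$.

(ii) Let $\bar p=p(x,y)\vee p(y,x)$. By (A3) and (A1),
$$
|x-y|^2\le2\kappa\bar p+\kappa^2d,\qquad|U(x)-U(y)|\le\bar p+\kappa|x-y|^2/2.
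$$
If $\bar p\ge(T\vee\kappa)d$, then $|x-y|^2\le3\kappa\bar p$, and one of the two memberships holds. Otherwise, $\Delta(x,y)$ is bounded in terms of $\kappa$ and $T$.

(iii) Since $|\nabla U(y)|\le\kappa L\sqrt d$, condition (A3) gives
$$
p(x,y)\ge|x-y|^2/\kappa-\kappa d-\kappa L\sqrt d\,|x-y|.
$$
For large $M$, this is at least $|x-y|^2/(2\kappa)\ge Td$. ∎

**Lemma 3.5.** *Let $g\in H^1(\pi)$, and let $F=\{x:|x|\ge100\kappa^2\sqrt d\}$. Let $E=\{x:|\langle v,x\rangle-t|\le b\}$, where $|v|=1$, $t\in\mathbb R$ and $b>0$. Then*
$$
\int_Eg^2\,\mathrm d\pi\le2b\,\|g\|\big(\|\nabla g\|+\sqrt\kappa\,\|g\|\big),\qquad\int_Fg^2\,\mathrm d\pi\le\|\nabla g\|^2+\frac{\|g\|^2}{4000}.
$$

*Proof.* We may take $g\in C_c^\infty$. For $G=g\sqrt\pi$, integration by parts gives
$$
\int(\partial_vG)^2\,\mathrm dx=\int\Big[(\partial_vg)^2+g^2\Big(\frac{\partial_v^2U}2-\frac{(\partial_vU)^2}4\Big)\Big]\mathrm d\pi.\tag{3}
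$$
On each line parallel to $v$, we have $\sup G^2\le(\int G^2)^{1/2}(\int(\partial_vG)^2)^{1/2}$. Integrating over these lines and using (3) proves the first bound.

Summing (3) over an orthonormal basis gives $\frac14\int|\nabla U|^2g^2\,\mathrm d\pi\le\|\nabla g\|^2+\frac{\kappa d}2\|g\|^2$. By (A3) with $y=0$, we have $|\nabla U|\ge99\kappa\sqrt d$ on $F$. This proves the second bound. ∎

Lemma 3.5 shows that the diffusion escapes from a given thin slab. To use it for a walker in a flat ensemble, we must locate such a slab from the *other* walkers alone.

For $\Sigma\succ0$, let $\ell(\Sigma)$ be the unique $\ell\in(0,\lambda_{\min}(\Sigma))$ with $\ell\operatorname{tr}(\Sigma-\ell I)^{-1}=d/6$. The left side of this equation increases in $\ell$ and decreases in each eigenvalue, so $\ell(\cdot)$ is monotone in the matrix order. For $z=(z_1,\dots,z_n)$, let $\bar z_k$ be the mean of $(z_j)_{j\ne k}$, and set
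$$
\Sigma_k=\frac1n\sum_{j\ne k}(z_j-\bar z_k)(z_j-\bar z_k)^\top,\qquad\ell_k=\ell(\Sigma_k),\qquad W_k=\frac{6\ell_k}d(\Sigma_k-\ell_kI)^{-1}.
$$
These do not depend on $z_k$, and $\operatorname{tr}W_k=1$. Since $n-1\ge d+1$, every $\Sigma_k$ is positive definite outside a null set, which we ignore.

**Lemma 3.6.** *At least $n/15$ indices $k$ satisfy*
$$
\Sigma_k\succeq\Sigma(z)/16,\qquad|z_k-\bar z_k|_{\Sigma_k^{-1}}^2\le90d,\qquad|z_k-\bar z_k|_{W_k}^2\le540\,\lambda_{\min}(\Sigma_k).\tag{4}
$$

*Proof.* Write $\Sigma=\Sigma(z)$, $\ell=\ell(\Sigma)$ and $w_k=(z_k-\bar z)/\sqrt{n-1}$. Then $\Sigma=\Sigma_k+w_kw_k^\top$, so $\ell_k\le\ell$. The numbers $t_k=\langle w_k,(\Sigma-\ell I)^{-1}w_k\rangle$ satisfy
$$
\sum_kt_k=\frac n{n-1}\operatorname{tr}[\Sigma(\Sigma-\ell I)^{-1}]=\frac n{n-1}\cdot\frac{7d}6\le\frac{7n}8.
$$
Hence at least $n/15$ of them are at most $15/16$. For such $k$,
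$$
\Sigma_k-\ell_kI\succeq\Sigma_k-\ell I\succeq(1-t_k)(\Sigma-\ell I)\succeq(\Sigma-\ell I)/16.
$$
This gives $\Sigma_k\succeq\Sigma/16$ and $\langle w_k,(\Sigma_k-\ell_kI)^{-1}w_k\rangle\le15$. The other two bounds follow because $z_k-\bar z_k=nw_k/\sqrt{n-1}$ and $n^2/(n-1)\le6d$. ∎

### 3.3 Contraction and drift

*Proof of Proposition 2.5.* We may assume that $\max_j|z_j|\le L\sqrt d$ and $\lambda=\lambda(z)>0$. Let $f$ have mean zero under $\pi$, and put $\mathcal D=n^{-1}\sum_j\mathcal D_{z_j}(f)$. By Lemma 3.4(i) and (iii), averaged over the pivots, there is $M_0=M_0(\kappa,L)\ge6$ such that
$$
\int_{|x|>M_0\sqrt d}f^2\,\mathrm d\pi\le C\mathcal D+\|f\|^2/8.
$$

Apply Lemma 3.3 with $S=\lambda I$ and $\chi(x)=1\wedge[2-|x|/(M_0\sqrt d)]_+$. Since $|\nabla U(x)|\le\kappa|x|$, its hypotheses hold with $M=C_L$, $B=C_Ld/\lambda$ and $\varepsilon^2=\lambda/M_0^2$. For the resulting $g$, condition (A2) gives
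$$
\operatorname{Var}_\pi(\chi f)\le2\|\chi f-g\|^2+2\|\nabla g\|^2\le\frac{C_Ld}{\lambda^2}\mathcal D+\frac4{M_0^2}\|f\|^2.
$$
Consequently,
$$
\|f\|^2\le2\operatorname{Var}_\pi(\chi f)+2\|(1-\chi)f\|^2\le\frac{C_Ld}{\lambda^2}\mathcal D+\frac12\|f\|^2.
$$
Lemma 3.1 completes the proof. ∎

*Proof of Proposition 2.6.* We fix the constants in the following order. Let $\beta=10^9\kappa$, and define $\eta$ by $301\beta\eta=1/100$. Choose $T\ge4$ so that $6d\exp[-T\sqrt d/(128\kappa^2)]\le\eta$ for all $d\ge1$. Take $L_0$ from Lemma 3.4(ii), and set
$$
L=L_0+100\kappa^2,\qquad M_0=100\kappa L_0^2/\eta.
$$
All of these depend only on $\kappa$.

For $k\ne j$, apply $\mathcal D_{z_j}$ to $\varphi$ as a function of $z_k$, and integrate over the other coordinates. Let $\mathcal D(\varphi)$ be the average of these quantities over the ordered pairs. By Lemma 3.1, it suffices to prove that
$$
\int(1-\beta\tau_L)\varphi^2\,\mathrm d\nu\le Cd\,\mathcal D(\varphi).\tag{5}
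$$
Call a family of points *coherent* if its $\Delta$-diameter is at most $L_0$. By (A1), in a coherent family,
$$
|z_i-z_j|^2\le L_0^2d,\qquad|p(z_i,z_j)|\le2\kappa L_0^2d.\tag{6}
$$

*Step 1: incoherent pivots.* Suppose that $\Delta(z_i,z_j)>L_0$. Each other point is at $\Delta$-distance more than $L_0/2$ from $z_i$ or from $z_j$. So at least $n-1$ unordered pairs have $\Delta>L_0/2$. By Lemma 3.4(ii),
$$
1\{z\text{ incoherent}\}\le\frac1{n-1}\sum_{k\ne j}1\{z_k\in O_{z_j}(T)\}.
$$
Lemma 3.4(i) and $n\le3d$ now give
$$
\int_{\{z\text{ incoherent}\}}\varphi^2\,\mathrm d\nu\le Cd\,\mathcal D(\varphi)+\eta\int\varphi^2\,\mathrm d\nu.\tag{7}
$$

*Step 2: one pivot moving among the others.* Fix $k$, freeze $(z_j)_{j\ne k}$, and regard $\varphi$ as a function of $x=z_k$. Let $\lambda_k=1\wedge\lambda_{\min}(\Sigma_k)$ and $\mathcal D_k=(n-1)^{-1}\sum_{j\ne k}\mathcal D_{z_j}(\varphi)$. Write $W_k=\sum_l\alpha_lv_lv_l^\top$ in a measurably chosen orthonormal eigenbasis, and define
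$$
\omega_k(x)=\sum_l\alpha_l\,1\{|\langle v_l,x-\bar z_k\rangle|\le33\sqrt{\lambda_k}\}\in[0,1].
$$

If the frozen points are incoherent, put $\chi_k=0$. Otherwise, let $S$ be $\Sigma_k$ with every eigenvalue above one replaced by one. Then $\lambda_kI\preceq S$ and $S^{-1}\preceq I+\Sigma_k^{-1}$. Fix an index $i\ne k$, and put
$$
G(x)=\frac{|S^{-1/2}(x-\bar z_k)|}{\sqrt d}+\frac{|\langle\nabla U(z_i),x-z_i\rangle|}d,\qquad\chi_k=1\wedge(2-G/M_0)_+.
$$

We check the hypotheses of Lemma 3.3 for the $n-1$ frozen points. Their covariance dominates $\Sigma_k$, and hence $S$. Since $S\preceq n^{-1}\sum_{j\ne k}(z_j-z_i)(z_j-z_i)^\top$, (6) gives $|\nabla U(z_i)|_S\le2\kappa L_0^2d$. Thus
$$
|\nabla\chi_k|_S\le3\kappa L_0^2/M_0\le\eta/2.
$$
For $j\ne k$, we have $|S^{-1/2}(z_j-\bar z_k)|^2\le L_0^2d+n$. So, on the support of $\chi_k$,
$$
|x-z_j|^2\le|S^{-1/2}(x-z_j)|^2\le Cd.
$$
Finally,
$$
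p(x,z_j)=\langle\nabla U(z_i),x-z_i\rangle+p(z_i,z_j)+\langle\nabla U(x)-\nabla U(z_i),x-z_j\rangle,
$$
and each term is at most $Cd$ in absolute value on that support.

Lemma 3.3 therefore gives $g$ with $\|g\|\le\|\varphi\|$ and
$$
Q:=\|\chi_k\varphi-g\|^2+\|\nabla g\|_S^2\le Cd\,\mathcal D_k+\eta^2\|\varphi\|^2.
$$
Using Lemma 3.5 and $\lambda_k\|\nabla g\|^2\le\|\nabla g\|_S^2$, we get
$$
\int\omega_k\chi_k^2\varphi^2\,\mathrm d\pi\le2Q+132\|\varphi\|\sqrt Q+132\sqrt{\kappa\lambda_k}\,\|\varphi\|^2,
$$
$$
\lambda_k\int_F\chi_k^2\varphi^2\,\mathrm d\pi\le2Q+\frac{\lambda_k}{2000}\|\varphi\|^2.
$$
Since $\|\varphi\|\sqrt Q\le\eta\|\varphi\|^2+Q/\eta$, these combine to give
$$
\int(\omega_k+\beta\lambda_k1_F)\chi_k^2\varphi^2\,\mathrm d\pi\le Cd\,\mathcal D_k+\Big(300\beta\eta+132\sqrt{\kappa\lambda_k}+\frac{\beta\lambda_k}{2000}\Big)\|\varphi\|^2.\tag{8}
$$
This also holds trivially when $\chi_k=0$.

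*Step 3: summing over the pivots.* Write $\lambda=\lambda(z)$ and $\xi=1\{\max_j|z_j|>L\sqrt d\}$. Suppose that $z$ is coherent and that $k$ satisfies (4). Then the following hold.

- By (4) and (6), $G(z_k)\le(L_0^2+90)^{1/2}+2\kappa L_0^2\le M_0$. Hence $\chi_k(z_k)=1$.
- If $\lambda<1$, then $\lambda_k=\lambda_{\min}(\Sigma_k)$, and (4) with Markov's inequality gives $\omega_k(z_k)\ge1/2$. So $\omega_k(z_k)\ge(1-\sqrt\lambda)/2$ in all cases.
- We have $\lambda_k\ge\lambda/16$. If $\xi=1$, then $z_k\in F$ by (6).

By Lemma 3.6, for coherent $z$,
$$
\frac1n\sum_k\big[(\omega_k+\beta\lambda_k1_F)\chi_k^2\big](z_k)\ge\frac{1-\sqrt\lambda}{30}+\frac{\beta\lambda\xi}{240}.
$$
The right side is at most $\beta$ for every $z$.

Integrate (8) over the frozen points, use $\lambda_k\le\lambda$ on the right, and average over $k$. Then add $\beta$ times (7). The result is
$$
\int\Big(\frac1{30}+\frac{\beta\lambda\xi}{240}-301\beta\eta-133\sqrt{\kappa\lambda}-\frac{\beta\lambda}{2000}\Big)\varphi^2\,\mathrm d\nu\le Cd\,\mathcal D(\varphi).
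$$
By the arithmetic-geometric mean inequality, $133\sqrt{\kappa\lambda}\le1/100+\beta\lambda/2000$. The bracket is therefore at least
$$
\frac1{75}-\frac{\beta\lambda(1-\xi)}{1000}\ge\frac{1-\beta\tau_L}{75}.
$$
This proves (5). ∎

*Proof of Corollary 2.7.* First let $m=n$. Take $\beta$ and $L$ from Proposition 2.6, and a constant $c\le1$ that is valid in both propositions. Choose $r$ with $r/(1-r)=\beta^2/2$. At every $z$,
$$
-\log(\Gamma^r\Lambda^{1-r})=c\gamma(1-r)\Big(\frac{\beta^2\tau_L^2}2-\beta\tau_L+1\Big)\ge\frac{c\gamma(1-r)}2.
$$

For $m>n$, define $\Gamma(z)$ and $\Lambda(z)$ as the geometric means of $\Gamma(z_J)$ and $\Lambda(z_J)$ over all $n$-element sets $J$ of pivots. The forms $\mathcal E_{K_z}$ and $\mathcal E_{P_m}$ are the averages over $J$ of the corresponding forms with the other pivots frozen. Thus (B1), (B2) and the last display all pass to the average. ∎

### 3.4 The random scan

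*Proof of Theorem 2.1(i).* Let $\operatorname{Var}_k$ denote variance in $x_k$ with the other walkers fixed. Apply Theorem 2.4 and Corollary 2.7 with $x=x_k$ and the other $N-1\ge n$ walkers as pivots. After averaging over $k$, each of the two integrals on the right becomes $\mathcal E_{P_N}(f)$. Hence
$$
\frac{c\gamma}N\sum_k\mathbb E\operatorname{Var}_kf\le\mathcal E_{P_N}(f).
$$
The Efron–Stein inequality for product measures, $\operatorname{Var}f\le\sum_k\mathbb E\operatorname{Var}_kf$, gives the lower bound.

For the upper bound, note that $\pi$ has moments of all orders by (A3). Let $f_i$ be the $i$th coordinate of $\sum_kx_k$, and let $\sigma^2=\operatorname{tr}\operatorname{Cov}_\pi$. Let $x,y$ be independent with law $\pi$, and let $x'\sim K_y(x,\cdot)$. Then
$$
\operatorname{Gap}(P_N)\le\min_i\frac{\mathcal E_{P_N}(f_i)}{\operatorname{Var}f_i}\le\frac{\mathbb E|x'-x|^2}{2N\sigma^2}.\tag{9}
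$$
Since $|x'-x|\le\delta|x-y|$, the right side is at most $\delta^2/N$.

Integration by parts gives $d=\mathbb E\langle x-\mathbb Ex,\nabla U(x)\rangle$ and $\mathbb E|\nabla U|^2=\mathbb E\operatorname{tr}\nabla^2U\le\kappa d$. So $\sigma^2\ge d/\kappa$. Now condition on $y$, and put
$$
m_y=(\mathbb E|x-y|^2)^{1/2}\ge\sigma,\qquad e(x)=\big||x-y|-m_y\big|.
$$
For a centered 1-Lipschitz function $u$, applying (A2) to $u$ and $u^2$ gives $\mathbb Eu^2\le1$ and $\mathbb Eu^4\le5$. It follows that $\big|m_y-\mathbb E|x-y|\big|\le1$ and $\mathbb E\,e(x)^3\le C$.

The points $x$ and $x'$ lie on one ray from $y$, so $|x'-x|\le e(x)+e(x')$. The pair $(x,x')$ is exchangeable, and therefore
$$
\mathbb E|x'-x|^2\le8\,\mathbb E\big[e(x)^2\,1\{0<|x'-x|\le2e(x)\}\big].
$$
Given $x$, the event on the right has probability at most $8e(x)/(\delta m_y)$. When $|x-y|\ge m_y/2$, this holds because the density of $\zeta$ is at most $1/\delta$. Otherwise the stated bound exceeds one. Thus $\mathbb E|x'-x|^2\le C/(\delta\sigma)$, and the right side of (9) is at most $C/(N\delta d^{3/2})$. ∎

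## 4 Examples

### 4.1 Gaussian targets and logistic regression

Suppose that $H\preceq\nabla^2U\preceq\kappa H$ for some positive definite matrix $H$. In the coordinates $H^{1/2}x$, conditions (A1) and (A3) are immediate, and (A2) is the Brascamp–Lieb inequality. In particular, Theorem 2.1 holds with universal constants for all nondegenerate Gaussian targets.

Now consider logistic regression with a design matrix $X$ of full column rank and the prior $\mathrm N(0,g(X^\top X)^{-1})$. The Hessian of the posterior potential lies between $g^{-1}X^\top X$ and $(g^{-1}+1/4)X^\top X$, so we may take $\kappa=1+g/4$. For fixed $g$, the relaxation time is of order $1/\gamma$ updates per walker, uniformly in the sample size, the design and the responses.

### 4.2 Two targets that are not log-concave

Let $\pi$ be an affine image of the product density with potential $\sum_iu(x_i)$, where $u(t)=t^2/2+2\cos t$. It has $2^d$ modes. The product has Poincaré constant at most $e^4$, by bounded perturbation and tensorization. Also, $|u''|\le3$ and
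$$
[u'(s)-u'(t)](s-t)\ge(s-t)^2/2-8.
$$
After rescaling, (A1)–(A3) hold with a universal $\kappa$. The relaxation time thus has the same order as for a Gaussian target.

Some restriction on the target is necessary. Consider the Rosenbrock potential
$$
U(u,v)=[100(v-u^2)^2+(1-u)^2]/20,
$$
which Goodman and Weare used as a test case. Here $\operatorname{Gap}(P_N)=0$ for every $N\ge2$ and every $a$.

To see this, place walker $k$ at $(kt,k^2t^2)$, where $U=O(t^2)$. A proposal with pivot $j$ has $v-u^2=\zeta(1-\zeta)(k-j)^2t^2$, so its potential is at least $5\zeta^2(1-\zeta)^2t^4$. By dominated convergence, the probability of moving tends to zero as $t\to\infty$. This probability is continuous in the ensemble. Indicators of small neighborhoods of these ensembles therefore have Rayleigh quotients tending to zero.

## Appendix: The Parallel Sampler

**Lemma A.1.** *As an operator on $L^2(\pi)$, $K_y\succeq-\frac23I$.*

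*Proof.* In the radial variable $\varrho=|x-y|$, the kernel $K_y$ is a Metropolis kernel for the density $w(\varrho)\propto\varrho^{d-1}\pi(y+\varrho\theta)$. Its proposal density is symmetric, and equals $\sqrt a/(2\delta\sqrt{\varrho\varrho'})$ when $\varrho'/\varrho\in[1/a,a]$. If $\varrho$ and $\varrho'$ lie in the same cell $J=[a^i,a^{i+1})$, this is at least $1/(3|J|)$.

Hence $K_y=\frac13K'+\frac23K''$, where $K'$ and $K''$ are reversible Metropolis kernels and $K'$ proposes uniformly from the current cell. The kernel
$$
w(\varrho)\wedge w(\varrho')=\int_0^\infty1\{w(\varrho)>t\}\,1\{w(\varrho')>t\}\,\mathrm dt
$$
is positive semidefinite, and rejection adds a nonnegative multiplication operator. So $K'\succeq0$, while $K''\succeq-I$. ∎

*Proof of Theorem 2.1(ii).* Norms are now taken in $L^2(\pi^{\otimes N})$. For $k\in A$, let $P_{k,A}$ be the average of $P_{kj}$ over $j\notin A$. For fixed $A$, these are commuting self-adjoint contractions. With $P_A=\prod_{k\in A}P_{k,A}$, we have $\bar P_N=\mathbb E_A[P_AP_{A^c}]$.

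Put $\Theta=\|f\|^2-\mathbb E_A\|P_Af\|^2$. Since $A$ and $A^c$ have the same law,
$$
\|\bar P_Nf\|^2\le\|f\|^2-\Theta.\tag{10}
$$
By Lemma A.1, for each $k\in A$,
$$
\|f\|^2-\|P_Af\|^2\ge\|f\|^2-\|P_{k,A}f\|^2\ge\tfrac13\mathcal E_{P_{k,A}}(f).
$$
Averaging over $k$ and $A$ gives $\mathcal E_{P_N}(f)\le3\Theta$.

Let $z$ consist of the $N/2\ge n$ walkers outside $A$, and take $\Gamma$ and $\Lambda$ from Corollary 2.7. By (B2) and Lemma A.1,
$$
\|K_z\|_0\le1-\tfrac13\log(1/\Gamma(z)).
$$
The tensor power $K_z^{\otimes A}$ obeys the same bound. Hence Theorem 2.4 applies to the kernels $(K_z^{\otimes A})^2$, with $\mu=\pi^{\otimes A}$ and the factors $\Gamma^{1/3}$ and $\Lambda^{1/3}$. Averaging its conclusion over $A$ yields
$$
c\gamma\,\mathbb E_A\mathbb E\operatorname{Var}_Af\le\Theta+\mathcal E_{P_N}(f)\le4\Theta,
$$
where $\operatorname{Var}_A$ is the variance in the walkers of $A$ with the others fixed. Since $\operatorname{Var}f\le\mathbb E\operatorname{Var}_Af+\mathbb E\operatorname{Var}_{A^c}f$, we obtain $\Theta\ge c\gamma\operatorname{Var}f$. Together with (10), this proves the lower bound.

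For the upper bound, use $1-\prod_kt_k\le\sum_k(1-t_k)$, which holds for $t_k\in[-1,1]$. By the spectral theorem, it gives $\mathcal E_{P_A}\le\sum_{k\in A}\mathcal E_{P_{k,A}}$. Splitting the increment over one step into its two halves, we find that
$$
\mathcal E_{\bar P_N}(f)\le2\,\mathbb E_A[\mathcal E_{P_A}(f)+\mathcal E_{P_{A^c}}(f)]\le2N\,\mathcal E_{P_N}(f).
$$
The best test function in (9) now gives $1-\|\bar P_N\|_0\le\operatorname{Gap}(\bar P_N)\le C\gamma$. ∎
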